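\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ee}{{\bf e}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\EE}{{\mathbb{E}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calZ}{{\mathcal Z}}
\newcommand{\op}{\operatorname}
\newcommand{\Sat}{{\calA_g^{\op{Sat}}}}
\newcommand{\Perf}{{\calA_g^{\op{Perf}}}}
\newcommand{\Sp}{\op{Sp}}
\newcommand{\Sym}{\op{Sym}}
\newcommand{\codim}{\op{codim}}
\newcommand{\rk}{\op{rk}}
\newcommand{\grad}{\op{grad}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Initial forms of theta gradients]{Initial forms of theta gradients, and theta divisors singular at an odd two-torsion point}
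\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the locus of principally polarized abelian varieties whose theta divisor is singular at an odd two-torsion point has pure codimension $g$ in $\calA_g$, for every $g\ge 3$. This was conjectured by Grushevsky and Salvati Manni. For $g\le 5$ it was known from the theory of Prym varieties, and from Grushevsky and Hulek's case-by-case study of semi-abelic varieties. Our proof uses one degeneration and one lemma of linear algebra. The same method determines the boundary components of codimension at most $5$ of the zero locus of the extended theta gradients, correcting a statement in the literature.
\end{abstract}
\maketitle

\section{Introduction}
Many natural subvarieties of the moduli space $\calA_g$ of complex principally polarized abelian varieties (ppav) are defined by singularities of the theta divisor. Their equations are usually easy to write down, while their dimensions are hard to find. In this paper we consider the locus
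$$
 I^{(g)}:=\{(X,\Theta)\in\calA_g\mid \Theta\text{ is singular at an odd two-torsion point}\}.
$$
It is the image of the zero locus of the gradient of an odd theta function, so its components have codimension at most $g$. Grushevsky and Salvati Manni \cite[Conj.~1]{grsm1} conjectured that equality always holds.

For $g\le5$ this follows from the description of the components of $I^{(g)}$, which in genus $5$ is due to Casalaina-Martin and Friedman \cite{cmfr,cm} and relies on Prym varieties. For arbitrary $g$, Grushevsky and Salvati Manni \cite[Thm.~13]{grsm1} used degenerations in the manner of Mumford \cite{mumford} to give an inductive proof, under the hypothesis that every component meets the boundary of torus rank one. In \cite{grsm2} they treat the components containing the products of elliptic curves. Grushevsky and Hulek \cite[Thm.~1.2]{grhu1} gave a degeneration proof for $g\le5$ without that hypothesis, by going through the boundary strata of small codimension and computing the semi-abelic varieties, their theta divisors, and the fixed points of their involutions. Our main result contains their theorem.

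\begin{thm}\label{theo:main}
For every $g\ge3$ the locus $I^{(g)}$ is non-empty, and all its irreducible components have codimension $g$ in $\calA_g$. For $g\le2$ it is empty.
\end{thm}

To our knowledge this is new for $g\ge6$. We regard $I^{(g)}$ as a set, and do not address whether its natural scheme structure is reduced.

The proof has no induction on $g$ and no list of strata. It uses neither semi-abelic varieties nor Prym varieties, nor the dimension of the singular locus of the universal theta divisor. Its one global ingredient is van der Geer's bound for compact subvarieties of $\calA_g$ \cite{vdgeer}, which is an earlier and weaker form of the theorem of Keel and Sadun \cite{kesa} used in \cite{grhu1}. The plan of combining such a bound with a Fourier-Jacobi expansion comes from \cite{grsm1,grhu1}. Passing to initial forms, and measuring dimension by a valuation, are standard in tropical geometry; the latter goes back to Bieri and Groves \cite{bigr}. What we add is the choice of the \emph{deepest} cusp that a component reaches, together with an estimate that holds in every torus rank.

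\smallskip
Grushevsky and Hulek also extend the theta gradients to sections $\tilde f_m$ of a twisted Hodge bundle on a level cover of the perfect cone compactification $\Perf$. Let $\overline{G^{(g)}}\subset\Perf$ be the image of their zero loci. It is stated in \cite[Thm.~1.3]{grhu1}, and used in \cite{grhu2}, that no component of $\overline{G^{(g)}}$ of codimension at most $5$ lies in the boundary. With the definition of $\tilde f_m$ given there, this holds only for $g\le3$. Our method gives the following corrected statement.

\begin{thm}\label{theo:boundary}
The irreducible components of $\overline{G^{(g)}}$ that lie in $\partial\Perf$ and have codimension at most $5$ in $\Perf$ are the closures of the irreducible components of the following loci:
\begin{itemize}
\item[(a)] for $g\le5$ and $1\le k\le g-3$, the part of the stratum of the cone $\langle x_1^2,\dots,x_k^2\rangle$ that lies over $I^{(g-k)}$;
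\item[(b)] for $g\ge5$, the stratum of the cone
$$
 \sigma_{NS}:=\langle x_1^2,x_2^2,x_3^2,x_4^2,(2x_5-x_1-x_2-x_3-x_4)^2\rangle.
$$
\end{itemize}
In particular, $\overline{G^{(g)}}$ equals the closure of $I^{(g)}$ if and only if $g\le3$.
\end{thm}

The proof of theorem \ref{theo:main} ends in section \ref{sec:proofmain}. The perfect cone decomposition is used only after that, for theorem \ref{theo:boundary}.

\section{Theta gradients and their expansions}
Let $\calH_g$ be the Siegel upper half space, and put $\ee(x):=\exp(2\pi ix)$. For a characteristic $m=(\ep,\de)$ with $\ep,\de\in\{0,1\}^g$ we have
$$
 \theta_m(\tau,z):=\sum_{n\in\ep+2\ZZ^g}\ee\left(n^\top\tau n/8+n^\top z/2+n^\top\de/4\right).
$$
The characteristic is odd if $\ep^\top\de$ is odd. In this case $\theta_m$ is odd in $z$, and we put $F_m(\tau):=\grad_z\theta_m(\tau,0)$. The locus $I^{(g)}$ is a closed algebraic subset of $\calA_g=\calH_g/\Sp(2g,\ZZ)$, whose preimage in $\calH_g$ is the union of the zero loci of the $F_m$ for $m$ odd.

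Given a decomposition $g=k+h$ with $k\ge1$ and $h\ge0$, we write
$$
 \tau=\begin{pmatrix}\omega&b^\top\\ b&\tau'\end{pmatrix},\qquad \tau'\in\calH_h,\quad b\in\CC^{h\times k},\quad q_{ij}:=\ee(\omega_{ij}/8).
$$
We view $q=(q_{ij})$ as a point of the torus $T:=(\CC^*)^{k(k+1)/2}$, and set
$$
 M:=T\times\CC^{h\times k}\times\calH_h.
$$
The map $\tau\mapsto(q,b,\tau')$ is a covering of an open subset $M^+\subset M$, through which $\calH_g\to\calA_g$ factors. We write $[p]\in\calA_g$ for the image of $p\in M^+$.

Split $\ep=(\ep_1,\ep')$, $\de=(\de_1,\de')$ and $z=(z_1,z')$ into blocks of sizes $k$ and $h$, and let $m':=(\ep',\de')$. For $h=0$ the space $\calH_0$ is a point and $\theta_{m'}=1$. For $v\in\ZZ^k$ put $q^{[v]}:=\prod_{i,j}q_{ij}^{v_iv_j}$. Summing first over the last $h$ entries of $n$ gives
$$
 \theta_m(\tau,z)=\sum_{v\in\ep_1+2\ZZ^k}q^{[v]}\,\ee(v^\top z_1/2+v^\top\de_1/4)\,\theta_{m'}(\tau',z'+bv/2).
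$$
Thus, as a function on $M^+$ with values in $\CC^k\times\CC^h$,
\begin{equation}\label{expansion}
 F_m=\sum_{v\in\ep_1+2\ZZ^k}q^{[v]}\,(c_v\,v,\ d_v),
\end{equation}
where
$$
\begin{aligned}
 c_v&:=\pi i\,\ee(v^\top\de_1/4)\,\theta_{m'}(\tau',bv/2),\\
 d_v&:=\ee(v^\top\de_1/4)\,(\grad_{z'}\theta_{m'})(\tau',bv/2).
\end{aligned}
$$
Since $m$ is odd, we have $c_{-v}=-c_v$.

For a subset $\Lambda=-\Lambda$ of $\ep_1+2\ZZ^k$ we denote by $F_{m,\Lambda}$ the part of the sum (\ref{expansion}) with $v\in\Lambda$, and by $\rk\Lambda$ the dimension of the span of $\Lambda$ in $\QQ^k$. Theorem \ref{theo:main} only needs the case $\Lambda=\ep_1+2\ZZ^k$, in which $\rk\Lambda=k$.

\section{Outline of the argument}
We use the Satake compactification $\Sat=\calA_g\sqcup\calA_{g-1}\sqcup\dots\sqcup\calA_0$. Let $Q$ be a positive definite integral symmetric $k\times k$ matrix, and write $Q(v):=v^\top Qv$. It defines an action of $\CC^*$ on $M$ by
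$$
 t\cdot(q,b,\tau'):=\big((t^{Q_{ij}}q_{ij}),\,b,\,\tau'\big),
$$
which amounts to adding $\frac{8\log t}{2\pi i}\,Q$ to $\omega$. We need three known facts.

\begin{itemize}
\item[(A)] If $t_n\in\CC^*$ tends to $0$ and $p_n\to(q,b,\tau')$ in $M$, then $t_n\cdot p_n\in M^+$ for large $n$, and $[t_n\cdot p_n]$ converges in $\Sat$ to $[\tau']\in\calA_h$.
\item[(B)] Let $\gamma$ be a holomorphic map from a disc $\Delta$ to $\Sat$, with $\gamma(0)\in\calA_h$ and $\gamma(t)\in\calA_g$ for $t\ne0$. After shrinking $\Delta$ and replacing $t$ by a power of $t$, there are a matrix $Q$ as above and a holomorphic map $p:\Delta\to M$ such that $\gamma(t)=[t\cdot p(t)]$ for $t\ne0$.
\item[(C)] A compact subvariety of $\calA_h$ has codimension at least $h$.
\end{itemize}

Facts (A) and (B) are the usual description of degenerating period matrices, see \cite{namikawa}. One obtains (B) by lifting $\gamma$ to a toroidal compactification of $\calA_g(8)$ and letting $Q_{ij}$ be the order of $q_{ij}$ at $t=0$. Fact (C) is \cite[Cor.~1.7]{vdgeer}. It holds because the ample class $\lambda_1$ satisfies $\lambda_1^{h(h-1)/2+1}=0$ on $\calA_h$.

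\smallskip
Given a component of $I^{(g)}$, we take the smallest $h$ for which its closure meets $\calA_h$. The intersection is compact, so (C) imposes $h$ conditions on $\tau'$. The other $k=g-h$ conditions come from the first $k$ entries of (\ref{expansion}) as $t\to0$. Suppose that the vectors $v$ whose coefficient $c_v$ vanishes in the limit span a space of dimension $r$. This vanishing imposes $r$ conditions on $b$, and the lowest order terms with non-zero coefficients impose $k-r$ conditions on $q$. The total is $h+r+(k-r)=g$, whatever $h$ and $r$ are.

\section{Initial forms on the torus}
In this section we fix a positive definite $Q$, a subset $\Lambda=-\Lambda$ of $\ZZ^k$, and complex numbers $c_v=-c_{-v}$ for $v\in\Lambda$. For a linear form $\ell:\QQ^k\to\QQ$, let $\Lambda_\ell$ be the finite set of vectors minimizing $Q$ among those $v\in\Lambda$ with $\ell(v)\ne0$. We define the Laurent polynomial
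\begin{equation}\label{initial}
 P_\ell:=\sum_{v\in\Lambda_\ell}\ell(v)\,c_v\,q^{[v]}.
\end{equation}

\begin{lm}\label{lem:torus}
Suppose that the vectors $v\in\Lambda$ with $c_v=0$ span a subspace $U\subset\QQ^k$ of dimension $r$. Then every irreducible subvariety $X\subset T$ on which all the $P_\ell$ vanish has codimension at least $s:=\rk\Lambda-r$.
\end{lm}
\begin{proof}
Choose a transcendence basis of $\CC(X)$ among the $q_{ij}$, and assign $\QQ$-linearly independent real values to its elements. The resulting monomial valuation extends to a valuation $\nu:\CC(X)^*\to\RR$, trivial on $\CC^*$. The $\QQ$-linear map
$$
 R:\Sym^2\QQ^k\to\RR,\qquad R(v^2)=\sum_{i,j}v_iv_j\,\nu(q_{ij}),
$$
has rank at least $\dim X$, and $R(v^2)=\nu(q^{[v]})$ for $v\in\ZZ^k$. It therefore suffices to find $s$ linearly independent elements in the kernel of $R$.

We call the pair $(Q(v),R(v^2))$ the \emph{weight} of $v\in\Lambda$, and order weights lexicographically. As $Q$ is positive definite, each non-empty subset of $\Lambda$ has an element of least weight. Put $V_0:=U$. For $i=1,\dots,s$ choose $v_i$ of least weight in $\Lambda\setminus V_{i-1}$, and put $V_i:=V_{i-1}+\QQ v_i$. The weights of the $v_i$ are non-decreasing. For each $i$ we now find another vector $w_i$ with the same weight as $v_i$.

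\smallskip
\emph{Case 1: $i<s$, and $v_{i+1}$ has the same weight as $v_i$.} We take $w_i:=v_{i+1}$.

\smallskip
\emph{Case 2: otherwise.} Then every vector of $\Lambda$ with the same weight as $v_i$ lies in $V_i$. Choose $\ell$ vanishing on $V_{i-1}$ with $\ell(v_i)\ne0$. Any $v\in\Lambda$ with $\ell(v)\ne0$ lies outside $V_{i-1}$, so $c_v\ne0$ and the weight of $v$ is at least that of $v_i$. Hence $\pm v_i\in\Lambda_\ell$, and these two vectors together contribute the non-zero term $2\ell(v_i)c_{v_i}q^{[v_i]}$ to $P_\ell$. No term has smaller valuation. Since $P_\ell=0$ in $\CC(X)$, another term must have the same valuation, and this gives a vector $w_i\in\Lambda_\ell\setminus\{\pm v_i\}$ with the same weight as $v_i$. It lies in $V_i\setminus V_{i-1}$, so
$$
 w_i=av_i+u,\qquad a\ne0,\quad u\in V_{i-1}.
$$
Moreover $u\ne0$, since otherwise $Q(w_i)=Q(v_i)$ would force $a=\pm1$.

\smallskip
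The $s$ elements $w_i^2-v_i^2$ lie in the kernel of $R$. To see that they are independent, express them in the basis of $V_s$ consisting of a basis of $U$ followed by $v_1,\dots,v_s$. In case 2 the element $w_i^2-v_i^2$ contains a mixed monomial $v_ie$, where $e$ is a basis vector preceding $v_i$. This monomial occurs in no element of case 1, and in no element of case 2 with smaller index. By considering the largest index of case 2 that appears in a linear relation, we see that no such index appears. The remaining elements $v_{i+1}^2-v_i^2$ are clearly independent.
\end{proof}

\section{Theta gradients vanishing along a degeneration}
We fix an odd $m$, a subset $\Lambda=-\Lambda$ of $\ep_1+2\ZZ^k$, and a positive definite integral $Q$. By (A) the set
$$
 \Omega:=\{(t,p)\in\CC\times M\mid t=0\ \text{ or }\ t\cdot p\in M^+\}
$$
is open. The series
\begin{equation}\label{family}
 F_{m,\Lambda}(t\cdot p)=\sum_{v\in\Lambda}t^{Q(v)}q^{[v]}\,(c_v\,v,\ d_v)
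\end{equation}
is holomorphic on all of $\Omega$, because near a point with $t=0$ it is dominated termwise by the same series at a fixed small $t\ne0$. We denote its zero locus by $\calG_{m,\Lambda}\subset\Omega$, or simply by $\calG_m$ if $\Lambda=\ep_1+2\ZZ^k$.

\begin{prop}\label{prop:estimate}
Let $\calZ$ be an irreducible component of $\calG_{m,\Lambda}$ that meets $\{t=0\}$ but is not contained in it. Suppose there is a compact subvariety $C\subset\calA_h$ such that $[\tau']\in C$ for all points $(0,q,b,\tau')$ of $\calZ$. Then
$$
 \codim_\Omega\calZ\ge h+\rk\Lambda.
$$
\end{prop}
\begin{proof}
Let $Y\subset M$ be an irreducible component of $\calZ\cap\{t=0\}$, so that $\codim_MY=\codim_\Omega\calZ$. Let $\ell$ be a linear form that is not identically zero on $\Lambda$. Applying it to the first $k$ entries of (\ref{family}) gives $t^\mu(P_\ell+O(t))$, where $\mu$ is the value of $Q$ on $\Lambda_\ell$, and $P_\ell$ is given by (\ref{initial}) with $c_v=c_v(b,\tau')$. Since $t$ is not identically zero on $\calZ$, the second factor is. Thus all the $P_\ell$ vanish on $Y$.

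Among the vectors $v\in\Lambda$ for which $c_v$ vanishes identically on $Y$, choose a maximal linearly independent set $u_1,\dots,u_r$. Note that $r=0$ if $h=0$. The projection forgetting $q$ maps $Y$ to
$$
 W:=\{(b,\tau')\mid [\tau']\in C,\ \ \theta_{m'}(\tau',bu_j/2)=0\ \text{ for } j=1,\dots,r\}.
$$
The linear map $b\mapsto(bu_1,\dots,bu_r)$ is onto $(\CC^h)^r$, and $\theta_{m'}(\tau',\cdot)$ is not identically zero for any $\tau'$. So for each $\tau'$ the $r$ equations cut out a set of codimension $r$ in $\CC^{h\times k}$. Together with (C), this shows that $W$ has codimension at least $h+r$ in $\CC^{h\times k}\times\calH_h$.

Since $\Lambda$ is countable, there is a point $y\in Y$ at which only those $c_v$ vanish that vanish identically on $Y$. By lemma \ref{lem:torus}, the fiber of $Y\to W$ through $y$ has codimension at least $\rk\Lambda-r$ in $T$. The dimension of $Y$ is at most the dimension of this fiber plus $\dim W$, and therefore
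$$
 \codim_MY\ge(h+r)+(\rk\Lambda-r)=h+\rk\Lambda,
$$
as claimed.
\end{proof}

\section{Proofs of the theorems}
\subsection{The codimension of $I^{(g)}$}\label{sec:proofmain}
\begin{proof}[Proof of theorem \ref{theo:main}]
If $F_m(\tau)=0$, then the odd function $\theta_m(\tau,\cdot)$ vanishes to order at least $3$ at the origin. For $g\le2$ this cannot happen, as the theta divisor is a point, a smooth curve, or two elliptic curves meeting transversally. For $g\ge3$ it happens when $\tau$ is diagonal and $\ep=\de=(1,1,1,0,\dots,0)$, since $\theta_m$ is then a product with three odd factors.

Let $Z$ be an irreducible component of $I^{(g)}$. Since $F_m$ has $g$ entries, we have $\codim Z\le g$. Let $\overline Z$ be the closure of $Z$ in $\Sat$, and let $h$ be minimal such that $C:=\overline Z\cap\calA_h$ is non-empty. Then $C=\overline Z\cap\calA_h^{\op{Sat}}$ is compact. If $h=g$, then (C) gives $\codim Z\ge g$, and we are done.

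Otherwise put $k:=g-h$. Choose a holomorphic arc $\gamma$ in $\overline Z$ with $\gamma(0)\in C$ and $\gamma(t)\in Z$ for $t\ne0$, and let $Q$ and $p(t)$ be given by (B). Consider
$$
 \calZ^*:=\{(t,p)\in\Omega\mid t\ne0,\ [t\cdot p]\in Z\}.
$$
The map $(t,p)\mapsto(t,t\cdot p)$ identifies $\Omega\setminus\{t=0\}$ with $\CC^*\times M^+$, and $M^+\to\calA_g$ is locally a quotient by a finite group. Hence $\calZ^*$ has pure codimension $\codim Z$, and is a union of irreducible components of the sets $\calG_m\setminus\{t=0\}$ for $m$ odd. Its closure in $\Omega$ is thus a union of irreducible components of the $\calG_m$, none of them contained in $\{t=0\}$.

This closure contains $(0,p(0))$, and we let $\calZ$ be one of its components through that point. By (A), every point $(0,q,b,\tau')$ of $\calZ$ satisfies $[\tau']\in\overline Z\cap\calA_h=C$. Proposition \ref{prop:estimate} now gives $\codim Z=\codim_\Omega\calZ\ge h+k=g$.
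\end{proof}

\subsection{The boundary components of $\overline{G^{(g)}}$}
A cone of the perfect cone decomposition has the form $\sigma=\langle\ell_1^2,\dots,\ell_n^2\rangle$, with primitive integral linear forms $\ell_j$, and defines a stratum of codimension $\dim\sigma$. The cones of dimension at most $5$ are basic \cite[Thm.~1]{dhs}, so for them $n=\dim\sigma$, and $\Perf(8)$ is smooth along their strata. Each of them is either equivalent to $\sigma_{NS}$, which occurs for all $g\ge5$, or is \emph{matroidal}, meaning that the coefficient matrix of the $\ell_j$ is totally unimodular in a suitable lattice basis; see \cite{ght} and \cite[Table~1]{dhs}.

Consider a point of $\Perf(8)$ over $\calA_h$. Up to the action of $\Sp(2g,\ZZ)$, which permutes the odd characteristics, a chart around it is obtained from $M$ by replacing $T$ with the affine toric variety of a cone $\sigma'$. Here $\sigma'$ contains positive definite forms, and the point lies on the closed orbit. For a face $\sigma$ of $\sigma'$ with orbit $O_\sigma$, let
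$$
 \pi_\sigma:M\to O_\sigma\times\CC^{h\times k}\times\calH_h
$$
be the quotient map. It induces a submersion from $M^+$ to the stratum of $\sigma$.

In this chart Mumford's extension \cite{mumhirz} of the Hodge bundle $\EE$, which is the one used in \cite{grhu1,grhu2}, is trivialized by the differentials of the $g$ coordinates of $z$. Let $\dim\sigma\le5$, and let $D_j$ be the boundary divisor corresponding to $\ell_j^2$. Up to a unit, the section $\tilde f_m$ of \cite[Sec.~2]{grhu1} is $F_m$ divided by the equations of those $D_j$ for which $\ell_j(\ep_1)$ is odd. Since $q^{[v]}$ vanishes along $D_j$ to order $\ell_j(v)^2$, we obtain on $M^+$, up to a nowhere vanishing factor,
\begin{equation}\label{restriction}
 \tilde f_m\circ\pi_\sigma=F_{m,\Lambda},\qquad
 \Lambda:=\{v\in\ep_1+2\ZZ^k\mid |\ell_j(v)|\le1\text{ for all }j\}.
\end{equation}

\begin{proof}[Proof of theorem \ref{theo:boundary}]
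We first check that the listed loci lie in $\overline{G^{(g)}}$. For $\sigma=\langle x_1^2,\dots,x_k^2\rangle$ and $\ep_1=0$, the characteristic $m'$ is odd, $\Lambda=\{0\}$, and
\begin{equation}\label{standard}
 F_{m,\Lambda}=(0,F_{m'}(\tau')).
\end{equation}
The zero locus maps onto the part of the stratum over $I^{(g-k)}$. By theorem \ref{theo:main} it is empty for $k>g-3$, and otherwise has pure codimension $k+(g-k)=g$. For $\sigma=\sigma_{NS}$ take $k=5$ and any odd $m$ with $\ep_1=(0,0,0,0,1)$. All $\ell_j(\ep_1)$ are even, so a vector of $\Lambda$ would be annihilated by all five $\ell_j$, and would thus be zero. As $0\notin\ep_1+2\ZZ^5$, the set $\Lambda$ is empty, and $\tilde f_m$ vanishes on the whole stratum.

Now let $Z\subset\Perf(8)$ be a component of the zero locus of $\tilde f_m$ that lies in the boundary and has codimension at most $5$. Its general point lies in the stratum of a cone $\sigma$ of dimension $n\le5$. If $\sigma$ is equivalent to $\sigma_{NS}$, we are in case (b) for dimension reasons. So assume that $\sigma$ is matroidal.

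We repeat the proof of theorem \ref{theo:main}. Let $h$ be minimal such that the image of $Z$ in $\Sat$ meets $\calA_h$, and let $C$ be the intersection, which is compact. Choose an arc in $Z$ that lies over $C$ for $t=0$, and in the stratum of $\sigma$ for $t\ne0$. In a chart as above it has the form $\pi_\sigma(t\cdot p(t))$, with $p$ holomorphic and $Q$ an integral point in the relative interior of $\sigma'$. Indeed, one obtains $Q$ by lifting to $T$ the cocharacter of $O_\sigma$ defined by the arc, and adding a large multiple of $\sum\ell_j^2$. By (\ref{restriction}), the set of $(t,p)\in\Omega$ with $t\ne0$ and $\pi_\sigma(t\cdot p)\in Z$ is a union of components of $\calG_{m,\Lambda}\setminus\{t=0\}$, each of codimension $\codim Z-n$. Its closure contains $(0,p(0))$. Any point $(0,p)$ of the closure satisfies $\pi_{\sigma'}(p)\in Z$, and so lies over $C$. Proposition \ref{prop:estimate} gives
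\begin{equation}\label{count}
 g\ge\codim Z\ge n+h+\rk\Lambda.
\end{equation}

The inequalities $\lfloor\ell_j(\ep_1)/2\rfloor\le\ell_j(x)\le\lceil\ell_j(\ep_1)/2\rceil$ have the real solution $x=\ep_1/2$. A non-empty polyhedron defined by a totally unimodular matrix and integral bounds contains an integral point \cite[Thm.~19.1]{schrijver}. For such a point $x$ we have $\ep_1-2x\in\Lambda$, so $\Lambda$ is non-empty. It is also invariant under translation by the vectors of $2\ZZ^k$ on which all $\ell_j$ vanish. Hence $\rk\Lambda\ge k-n$, with equality only if the $\ell_j$ are linearly independent and vanish on $\Lambda$. By (\ref{count}) equality does hold. Thus all $\ell_j(\ep_1)$ are even, and by unimodularity the $\ell_j$ are part of a lattice basis. At its general point $Z$ is therefore described by (\ref{standard}), and we are in case (a).

Together with theorem \ref{theo:main}, this also shows that no component of $\overline{G^{(g)}}$ has codimension less than $\min(g,5)$. The loci (a) and (b) have exactly this codimension, so the closures of their components are components of $\overline{G^{(g)}}$. The last assertion follows, since every component has codimension at most $g$, and the list is empty exactly for $g\le3$.
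\end{proof}

\begin{rem}
The difference from \cite[Thm.~1.3]{grhu1} can already be seen for $k=1$ and $\ep_1=0$, where (\ref{expansion}) reads
$$
 F_m=\big(4c_2\,q^4+O(q^{16}),\ F_{m'}(\tau')+O(q^4)\big).
$$
The closure of the interior zero locus satisfies the additional equation $c_2=0$ on the boundary, as computed in \cite[Prop.~12]{grsm1}. This equation arises from dividing only the first entry by $q^4$, and it is not implied by $\tilde f_m=0$. In the notation of \cite[Lemma~3.1 and Sec.~4]{grhu1}, the frame of $\EE$ corresponds to the derivative $x\,\partial/\partial x$, which vanishes at the fixed points with $x=0$, whereas $\partial/\partial x$ is used there. The cone $\sigma_{NS}$ does not appear in the table of \cite[Sec.~3]{grhu1}.
\end{rem}

\end{document}
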